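\documentclass{amsart}
\usepackage{amssymb,mathrsfs,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem \ref{thm:main}}
\newtheorem*{thmB}{Theorem \ref{thm:least}}
\newtheorem*{thmC}{Theorem \ref{thm:half}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\J}{\mathscr{J}}
\newcommand{\LL}{\mathscr{L}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\A}{\mathscr{A}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Span}{span}

\begin{document}

\title[Simplices of at least half the dimension]{Simplices of at Least Half the Dimension in Divisible Convex Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

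\begin{abstract}
Bobb proved that the codimension-$1$ simplices of an irreducible divisible convex domain $\Omega\subset\RP^d$, $d\geq3$, cover finitely many closed submanifolds of the quotient. We extend this to every dimension $k>d/2$: all properly embedded $k$-simplices lie in finitely many orbits of periodic joins, each with at least $2k+1-d$ factors. A coarse version holds for $k=d/2\geq2$. We also show that the family of all codimension-$1$ joins is discrete. More generally, this holds for joins of the least possible codimension $c$ which are covered by simplices of dimension greater than $c$, and this bound is sharp for every $c$.
\end{abstract}

\maketitle

\section{Introduction}

A properly convex open set $\Omega\subset\RP^d$ is \emph{divisible} if a discrete group $\Gamma$ of projective transformations acts on it cocompactly. With its Hilbert metric, $\Omega$ resembles the universal cover of a closed non-positively curved manifold. Properly embedded simplices take the place of flats, and joins take the place of product subspaces.

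A \emph{section} of $\Omega$ is a non-empty intersection of $\Omega$ with a projective subspace. It has \emph{$n$ factors} if the closed cone over it is the direct sum of $n$ non-zero cones and of no more, and it is a \emph{join} if $n\geq2$. The properly embedded $k$-simplices are the $k$-dimensional sections with $k+1$ factors, and $\Omega$ is \emph{irreducible} if it is not a join. A section is \emph{periodic} if its stabilizer in $\Gamma$ acts cocompactly on it. A family of sections is \emph{discrete} if each compact subset of $\Omega$ meets only finitely many members.

Benoist \cite{Benoist} showed that the triangles of an irreducible divisible domain in $\RP^3$ form a discrete family, and hence are periodic. Bobb \cite{Bobb} proved the same for $(d-1)$-simplices whenever $d\geq3$, and deduced that they cut the quotient into cusped pieces. Islam and Zimmer related the isolation of simplices of any dimension to relative hyperbolicity \cite{IZrel}, and proved discreteness of triangles when all boundary faces have dimension at most one \cite{IZone}. Blayac and Viaggi \cite{BV} constructed, for every $d\geq3$, irreducible examples containing periodic codimension-$1$ joins of a point and an ellipsoid.

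For $d\geq4$ these last examples contain continuous families of triangles. So in higher codimension one should ask for a discrete family of joins which contains the simplices, as in the work of Schroeder \cite{Schroeder} on analytic manifolds of non-positive curvature. We find such a family for all simplices of more than half the dimension, with no hypothesis on $\Gamma$ or $\partial\Omega$. Define the \emph{index} of a section to be its number of factors minus its codimension.

\begin{thmA}
Let $\Gamma$ divide $\Omega\subset\RP^d$. For each $\iota\geq2$, the family $\Y_\iota$ of sections which are maximal among those of index at least $\iota$ is discrete. It therefore consists of finitely many $\Gamma$-orbits of periodic joins. If $k>d/2$, every properly embedded $k$-simplex lies in a member of $\Y_{2k+1-d}$.
\end{thmA}

An irreducible $\Omega$ has index $1$. For $d\geq3$ its $(d-1)$-simplices are therefore themselves members of $\Y_{d-1}$, which is the discreteness and finiteness statement of Bobb's theorem. His description of the cusps is particular to codimension-$1$ simplices, and we do not revisit it.

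The second result replaces simplices by general joins.

\begin{thmB}
Let $\Omega\subset\RP^d$ be irreducible and divisible, and let $c_0$ be the least codimension of a join in $\Omega$. The joins of codimension $c_0$ which are unions of properly embedded simplices of dimension greater than $c_0$ form a discrete family. In particular, if $d\geq3$, all codimension-$1$ joins are periodic, and they fall into finitely many orbits.
\end{thmB}

The third result treats the borderline dimension.

\begin{thmC}
Let $\Gamma$ divide an irreducible $\Omega\subset\RP^{2k}$, with $k\geq2$. There are a discrete $\Gamma$-invariant family of joins and a number $R$ such that every properly embedded $k$-simplex lies in the $R$-neighborhood of a union of at most $R$ members, and every periodic $k$-simplex lies in a single member.
\end{thmC}

The bound in Theorem \ref{thm:least} is sharp for every $c_0$, and the number $2k+1-d$ in Theorem \ref{thm:main} is sharp for $k\geq(2d-1)/3$ (Section \ref{sub:sharp}). We do not settle the range $k<d/2$; see Section \ref{sec:questions}.

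Several ideas are borrowed. Enlarging flats to product subspaces in order to close them up is the strategy of Bangert and Schroeder \cite{BS}. Rescaling toward a face goes back to Benz\'ecri \cite{Benzecri}. Islam and Zimmer used the limiting endomorphisms to map onto faces \cite{IZflat}, and studied the joins of the faces of a periodic simplex \cite{IZrel}. The pigeonhole argument for centralizers is familiar from $\mathrm{CAT}(0)$ groups \cite{Swenson}. Our limiting pairs, which stay close along a half-space, are analogous to the non-expansive half-spaces of Boyle and Lind \cite{BL}.

\subsection{Outline of the proofs}

Rescaling the factors of a join moves a base point inside it. It is enough to understand the neighbors of joins which are uniformly recurrent for this action.

\begin{enumerate}
\item For a recurrent join, \textbf{the face spanned by any set of factors is the image of a positive projection} (Lemma \ref{lem:proj}).
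\item A neighbor can move away only through faces which are larger than the factors spanning them. Counting these extra dimensions shows that \textbf{all neighbors lie in one section of at least the same index} (Corollary \ref{cor:trap}). This gives Theorem \ref{thm:main}.
\item In the least codimension, \textbf{the projections of nearby joins generate a locally constant algebra with invariant faces}. Its normalizer in $\Gamma$ is then used to rule out accumulation (Proposition \ref{prop:least}).
\item For $d=2k$ one configuration remains, a tree of codimension-$1$ joins. Their periodicity shows that \textbf{nearby simplices share a face} (Proposition \ref{prop:half}), and stabilizers of faces preserve periodic joins.
\end{enumerate}

\section{Background}

\subsection{Standing notation}

Let $V=\R^{d+1}$, let $C\subset V$ be one of the two closed convex cones over $\overline\Omega$, and let $C^\circ$ be its interior. Lift $\Gamma$ to matrices of determinant $\pm1$ preserving $C$. The theorems are insensitive to passing to a finite-index subgroup, so by Selberg's lemma we assume that $\Gamma$ is torsion-free. The group $G=\R_{>0}\Gamma$ acts properly on $C^\circ$, and we fix a compact set $D\subset C^\circ$ with $GD=C^\circ$. By properness and cocompactness, a $\Gamma$-invariant family of sections is discrete exactly when it is a finite union of orbits of periodic sections.

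All simplices are properly embedded. We pass to subsequences without changing notation.

\subsection{Faces and positive maps}

Write $u\leq v$ when $v-u\in C$. For $a\in C$ put
$$\|v\|_a=\inf\{s>0: -sa\leq v\leq sa\},\qquad V_a=\{v:\|v\|_a<\infty\}.$$
The subspace $V_a$ is the span of the smallest face of $C$ containing $a$, and we call $V_a$ itself a \emph{face}. Faces need not be exposed. The vector $a$ is \emph{extreme} if $\dim V_a=1$. If $0\leq u\leq v\in V_a$, then $u\in V_a$. If $\|b-a\|_a<1$, then $V_b=V_a$. For $x\in C^\circ$, the norm $\|\cdot\|_x$ on $V$ depends continuously and $G$-equivariantly on $x$.

A linear map is \emph{positive} if it preserves the order. If $P$ is positive and $Pa\leq b$, then
\begin{equation}\label{eq:pos}
\|Pv\|_b\leq\|v\|_a,\qquad\text{and so}\qquad PV_a\subset V_b.
\end{equation}
In particular, a family of positive maps is bounded as soon as it is bounded on one vector of $C^\circ$.

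\subsection{Centralizers}

\begin{lemma}\label{lem:cent}
Suppose $H<\Gamma$ preserves a face $F\neq0,V$, and let $x\in C^\circ$. There are $z_m\in\Gamma\setminus\{1\}$ centralizing $H$, and $s_m>0$, such that $s_mz_mx$ converges to a vector $a'$ with $V_{a'}=F$.
\end{lemma}

\begin{proof}
Write $F=V_a$, and choose a finite set $H_0\subset H$ with the same linear span as $H$. There is $\kappa$ such that $\kappa^{-1}y\leq hy\leq\kappa y$ for $h\in H_0$ and $y\in\{a,x\}$. The same then holds for $y_m=a+x/m$. Write $y_m\in s_m\gamma_mD$. By properness, $\gamma_m^{-1}h\gamma_m$ takes finitely many values, so we may assume it is independent of $m$ for each $h\in H_0$. Then $z_m=\gamma_m\gamma_1^{-1}$ centralizes $H$. The vector $s_mz_mx$ lies between fixed positive multiples of $y_m$, so it subconverges to some $a'$ with $V_{a'}=F$. As $a'\in\partial C\setminus\{0\}$, we have $z_m\neq1$ for large $m$.
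\end{proof}

We use the following part of the flat torus theorem of Islam and Zimmer \cite[Theorem 1.6]{IZflat}: \emph{every maximal abelian subgroup of $\Gamma$ fixes each vertex of some properly embedded simplex of $\Omega$.}

\begin{lemma}\label{lem:Yz}
Let $z\in\Gamma\setminus\{1\}$ and $E_\lambda=C\cap\ker(z-\lambda)$. Then $E=\bigoplus_\lambda E_\lambda$ is the closed cone over a periodic join $Y_z$, which is preserved by the centralizer $Z$ of $z$ in $\Gamma$.
\end{lemma}

\begin{proof}
By the flat torus theorem $E$ meets $C^\circ$. At least two $E_\lambda$ are non-zero, since $z$ fixes no point of $\Omega$. The group $Z$ preserves each $E_\lambda$. For $y\in E$, the vector $zy$ lies between fixed positive multiples of $y$. So if $\gamma D$ meets $E$, there are only finitely many possibilities for $\gamma^{-1}z\gamma$, and hence for $Z\gamma$. Thus $\R_{>0}Z$ acts cocompactly on $E\cap C^\circ$.

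It remains to prove that $E=C\cap\Span E$. If not, the relative boundary of $E$ contains some $y\in C^\circ$. Some component $y_\mu$ of $y$ then lies in the relative boundary of $E_\mu$. Take $u$ in the relative interior of $E_\mu$. By cocompactness there are $\kappa$ and $g_m\in\R_{>0}Z$ with
$$\kappa^{-1}(u+y/m)\leq g_my\leq\kappa(u+y/m).$$
Let $y'\in E$ be a limit of $g_my$. Applying all powers of $z/\mu$ to $y'_\lambda\leq\kappa u$ gives $y'_\lambda=0$ for $\lambda\neq\mu$. So $y'=\lim g_my_\mu$ lies in the relative boundary of $E_\mu$. But $y'\in\kappa^{-1}u+E_\mu$, which is contained in the relative interior.
\end{proof}

\section{Splittings, projections, and consequences}

\subsection{The space of splittings}

\begin{definition}
A \emph{splitting} is a tuple $(A_1,\dots,A_n)$ of non-zero independent subspaces whose sum $W$ meets $C^\circ$ and satisfies $C\cap W=\sum_i(C\cap A_i)$. Its codimension is that of $W$. A \emph{marked splitting} $\xi$ also carries a point $x\in W\cap C^\circ$. We write $x=\sum a_i$ with $a_i\in A_i$, and for $I\subset\{1,\dots,n\}$ we put
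$$a_I=\sum_{i\in I}a_i,\qquad V_I=V_I(\xi)=V_{a_I}.$$
\end{definition}

For $v_i\in A_i$ we have $\|\sum v_i\|_x=\max\|v_i\|_{a_i}$. Thus $A_i\subset V_i$, and the faces $V_I$ do not depend on the marking. A \emph{marked simplex} is a marked splitting with all $\dim A_i=1$. Supporting hyperplanes at the points $x-a_i$ provide it with \emph{dual functionals}, meaning positive functionals $\phi_i$ with $\phi_i(a_j)=\delta_{ij}$.

\begin{lemma}\label{lem:compact}
The marked splittings with $x$ in a given compact subset of $C^\circ$ form a compact set, on which the $a_i$ vary continuously.
\end{lemma}

\begin{proof}
Take limits of the $A_i$ in Grassmannians. The projections $W\to A_i$ have norm $1$ for $\|\cdot\|_x$, so the limits are independent and the projections converge. A point of $C^\circ$ in the limiting sum is a limit of points of $C^\circ$ in the approximating sums, so its components lie in $C$. Now take closures.
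\end{proof}

The group $T=\R_{>0}^n$ acts on marked splittings by replacing $x$ with $tx=\sum t_ia_i$. This commutes with $G$. \emph{Orbit closures} are taken for $G\times T$, and $\xi$ is \emph{recurrent} if its orbit closure is minimal. By Lemma \ref{lem:compact}, every orbit closure contains a recurrent point.

\subsection{Projections onto faces}

A \emph{face projection} $P_I$ is a positive projection of $V$ onto $V_I$ which kills $a_j$ for all $j\notin I$.

\begin{lemma}\label{lem:proj}
Fix $I$.
\begin{enumerate}[label=(\alph*)]
\item The orbit closure of any $\xi$ contains a recurrent $\eta$ with $\dim V_I(\eta)\geq\dim V_I(\xi)$.
\item On a minimal orbit closure $\dim V_I$ is constant, face projections $P_I$ exist, and limits of face projections are face projections.
\end{enumerate}
\end{lemma}

\begin{proof}
Move the marking of $\xi$ to $x_m=a_I+a_{I^c}/m$, and translate by $g_m\in G$ so that the result converges to some $\bar\xi$. Since $a_I\leq x_m\leq x$, the maps $g_m^{-1}$ and $g_m|_{V_I}$ are bounded. Let $h$ and $g$ be their limits. They are positive, and
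\begin{equation}\label{eq:gh}
ga_i=\bar a_i,\quad h\bar a_i=a_i\quad(i\in I),\qquad h\bar a_j=0\quad(j\notin I),\qquad hg=\mathrm{id}_{V_I}.
\end{equation}
As $h\bar x=a_I$, the image of $h$ lies in $V_I$. So $gh$ is a positive projection of rank $\dim V_I(\xi)$ which fixes $\bar a_i$ for $i\in I$ and kills the other $\bar a_j$.

The existence of such a projection of given rank is invariant under $G\times T$, and it is a closed condition by \eqref{eq:pos}. It therefore holds at each $\eta$ in the orbit closure of $\bar\xi$. The image of the projection lies in $V_I(\eta)$, which proves (a). For (b), take $\xi$ to maximize $\dim V_I$ on the minimal set.
\end{proof}

Let $\xi$ be recurrent. By \eqref{eq:pos} we have $P_IV_J\subset V_{I\cap J}$. It follows that $(V_{I_1},\dots,V_{I_r})$ is a splitting for every partition $I_1,\dots,I_r$ of $\{1,\dots,n\}$, and that $V_I\cap V_J=V_{I\cap J}$. Hence the \emph{excess}
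$$e(I)=\dim V_I-\sum_{i\in I}\dim A_i\geq0$$
satisfies
\begin{equation}\label{eq:super}
e(I\cup J)+e(I\cap J)\geq e(I)+e(J).
\end{equation}
Call a pair $ij$ of distinct indices an \emph{edge} if $V_{ij}\neq V_i\oplus V_j$, where $V_{ij}=V_{\{i,j\}}$. If $J$ is connected by edges, then adding one index at a time in \eqref{eq:super} gives
\begin{equation}\label{eq:conn}
e(J)\geq|J|-1.
\end{equation}

A face $F$ is \emph{irreducible} if $C\cap F$ is not a direct sum of two non-zero cones.

\begin{lemma}\label{lem:edges}
Let $\xi$ be a recurrent marked simplex with extreme vertices, and let $W=V_I\oplus V_{I^c}$. At most $\codim W$ edges run between $I$ and $I^c$. If there is such an edge, and no join has smaller codimension than $W$, then $V_I$ and $V_{I^c}$ are irreducible.
\end{lemma}

\begin{proof}
For each such edge choose $w_{ij}\in V_{ij}\setminus\Span(a_i,a_j)$. The projection $P_{ij}$ fixes $w_{ij}$, and sends $W$ and the other chosen vectors into $\Span(a_i,a_j)$. So the $w_{ij}$ are independent modulo $W$.

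Let $ij$ be an edge with $i\in I$ and $j\notin I$, and suppose $C\cap V_I=C_1\oplus C_2$ non-trivially. Each $a_l$ with $l\in I$ is extreme, so lies in $C_1$ or $C_2$. Both cases occur, because $a_I$ is in the relative interior. Say $a_i\in C_1$, and put $J=\{l:a_l\in C_2\}$. Then $V_J\oplus V_{J^c}$ contains $W$ and $w_{ij}$, so it defines a join of smaller codimension.
\end{proof}

\subsection{Tilting and rescaling}

\begin{lemma}\label{lem:tilt}
Let $(B_1,\dots,B_r)$ be a splitting marked by $x=\sum b_l$, with $B_l=V_{b_l}$ and with face projections $P_l$. Suppose $w\in C\setminus\{0\}$ is killed by every $P_l$. Choose a positive functional $\phi$ with $\phi(b_1)=1$, and for $s>0$ put
$$B_1^s=\{v+s\phi(v)w:v\in B_1\}.$$
Then $\zeta_s=(B_1^s,B_2,\dots,B_r)$ is a splitting, marked by $x+sw$, and $\dim V_1(\zeta_s)>\dim B_1^s$.
\end{lemma}

\begin{proof}
If $y=s\phi(v_1)w+\sum v_l$ with $v_l\in B_l$, then $v_l=P_ly$. This proves independence, and shows that the components of $y$ lie in $C$ when $y$ does. The face $V_{b_1+sw}$ contains $B_1\oplus\R w$.
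\end{proof}

\begin{lemma}\label{lem:rescale}
Consider a sequence of non-negative arrays $(q_{rs})_{r\neq s}$ of fixed size tending to zero. Suppose each has a positive entry with $r\notin I$ and $s\in I$, and let $\epsilon>0$. Along a subsequence there are fixed indices $i\notin I$, $j\in I$ and positive weights $t$ such that $q_{ij}t_j/t_i=\epsilon$, while $q_{rs}t_s/t_r\to0$ for all $(r,s)\neq(i,j)$.
\end{lemma}

\begin{proof}
Let $q_{ij}$ be the largest entry with $i\notin I$ and $j\in I$. Choose $\Lambda\to\infty$ with $\Lambda\max q_{rs}\to0$. Put $t_j=1$ and $t_i=q_{ij}/\epsilon$. Give the other indices in $I$ weight $1/\Lambda$, and the other indices outside $I$ weight $\Lambda t_i$. For $r\notin I$, $s\in I$ and $(r,s)\neq(i,j)$, we get $q_{rs}t_s/t_r\leq\epsilon/\Lambda$. For all pairs outside $I^c\times I$, eventually $t_s/t_r\leq\Lambda$.
\end{proof}

\section{Discreteness of families of joins}

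\subsection{Neighbors of a recurrent splitting}

Let $\xi$ be recurrent, of codimension $c$, with orbit closure $\M$. Among the subsets maximizing $e(K)-|K|$, choose one, $K=K(\xi)$, of largest size. It may be empty. Then
\begin{equation}\label{eq:K}
e(K)\geq|K|,\qquad e(L)<e(K)+|L\setminus K|\quad\text{whenever }L\supsetneq K.
\end{equation}
With \eqref{eq:super}, this gives $V_j=A_j$ and $V_{K\cup\{j\}}=V_K\oplus V_j$ for $j\notin K$.

By a \emph{component} we mean a connected component $J$ of the graph of edges on the complement of $K$. From \eqref{eq:super}, \eqref{eq:conn} and \eqref{eq:K} we get
\begin{equation}\label{eq:J}
e(J)=|J|-1,\qquad V_{K\cup J}=V_K\oplus V_J.
\end{equation}
The \emph{blocks} are the set $K$, if it is non-empty, and the singletons outside $K$. The faces of the blocks form a splitting of codimension $\rho(\xi)=c-e(K)$.

\begin{proposition}\label{prop:local}
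In this situation the following hold.
\begin{enumerate}[label=(\alph*)]
\item At any $\eta\in\M$, and for any choice of face projections, no non-zero vector of $C$ is killed by $P_\beta$ for all blocks $\beta$.
\item Fix face projections at $\xi$, and let $I\supset K$. For every marked splitting $\xi'$ close enough to $\xi$, either $a'_I\in V_I$, or there are blocks $\beta\subset I$ and $\alpha\not\subset I$ with $P_\alpha a'_\beta\neq0$ and $V_{\alpha\cup\beta}\neq V_\alpha\oplus V_\beta$.
\item For every $\xi'$ close enough to $\xi$, we have $A'_i\subset V_K$ for $i\in K$, and $A'_j\subset V_K\oplus V_J$ for $j$ in a component $J$.
\end{enumerate}
\end{proposition}

\begin{proof}
We show that (a) implies (b) and that (b) implies (c). We then deduce (a) from the validity of (c) for all recurrent splittings with smaller $\rho$. Since $\rho\geq0$, the proposition follows by induction.

\emph{(a) implies (b).} By (a) and compactness there is $\kappa$ such that, at every point of $\M$ and for all face projections,
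\begin{equation}\label{eq:control}
\|y\|_x\leq\kappa\max_\beta\|P_\beta y\|_{a_\beta}\qquad(y\in C).
\end{equation}
Let $L$ be a union of blocks. Applying \eqref{eq:control} at the marking $a_L+sa_{L^c}$ and letting $s\to0$ shows:
\begin{equation}\label{eq:support}
\text{if $y\in C$ and $P_\alpha y=0$ for all blocks $\alpha\not\subset L$, then $y\in V_L$.}
\end{equation}

Suppose (b) fails along a sequence $\xi'\to\xi$. For distinct blocks $\mu,\nu$ put $q_{\mu\nu}=\|P_\mu a'_\nu\|_{a_\mu}$. These numbers tend to zero. By \eqref{eq:support}, one of them with $\mu\not\subset I$ and $\nu\subset I$ is positive. Lemma \ref{lem:rescale}, with $\epsilon=1$, gives blocks $\alpha\not\subset I$ and $\beta\subset I$, and weights $t\in T$ constant on blocks. Since (b) fails and $q_{\alpha\beta}>0$, we have $V_{\alpha\cup\beta}=V_\alpha\oplus V_\beta$. By Lemma \ref{lem:proj} this equality holds throughout $\M$.

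Choose $g\in G$ along the sequence so that $gt\xi\to\bar\xi\in\M$ and $gP_\mu g^{-1}\to\bar P_\mu$. By \eqref{eq:control} the vectors $gt_\nu a'_\nu$ are bounded. Let $y_\nu\in C$ be their limits. Then $\bar P_\nu y_\nu=\bar a_\nu$, because $\|P_\nu a'_\nu-a_\nu\|_{a_\nu}\to0$. All $\bar P_\mu y_\nu$ with $\mu\neq\nu$ vanish, except for $u=\bar P_\alpha y_\beta\in C\setminus\{0\}$. Now \eqref{eq:support} gives
$$y_\nu=\bar a_\nu\quad(\nu\neq\beta),\qquad y_\beta=\bar a_\beta+u.$$
The markings of $gt\xi'$ thus converge to $\bar x+u\in C^\circ$. By Lemma \ref{lem:compact}, $gt\xi'$ subconverges to a splitting $(A''_1,\dots,A''_n)$.

Since $K\subset I$, we have $\alpha=\{i\}$ with $i\notin K$. So $A''_i\subset V_{\bar a_i}=\bar A_i$, and equality holds by dimension. In particular $u\in A''_i$. The vector $y_\beta-u=\bar a_\beta$ lies in $C$, but its component in $A''_i$ is $-u\notin C$. This contradicts the definition of a splitting.

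\emph{(b) implies (c).} For $I=K$ and for $I=K\cup J$, the second alternative in (b) is impossible. Hence $A'_i\subset V_{a'_I}\subset V_I$ for $i\in I$, and \eqref{eq:J} applies.

\emph{Proof of (a).} Suppose $w\in C\setminus\{0\}$ is killed by all $P_\beta$ at $\eta$. List the faces of the blocks of $\eta$ as $B_1,\dots,B_r$, beginning with $V_K(\eta)$ if $K\neq\emptyset$, and write the marking as $x=\sum b_l$. Form the splittings $\zeta_s$ of Lemma \ref{lem:tilt}. They have codimension $\rho(\xi)$. By Lemma \ref{lem:proj}(a), the orbit closure of $\zeta_1$ contains a recurrent $\zeta$ in which $\{1\}$ has positive excess. Therefore $K'=K(\zeta)$ contains $1$, and $\rho(\zeta)\leq\rho(\xi)-|K'|$. So (c) holds for $\zeta$.

Choose $g,t$ with $gt\zeta_1$ close to $\zeta$, and put $U_0=g^{-1}V_{K'}(\zeta)$ and $U_1=g^{-1}V_{(K')^c}(\zeta)$. For all $s$ near $1$, the factors of $\zeta_s$ indexed by $K'$ lie in $U_0$. The other factors lie in $U_0\oplus U_1$. They meet $U_0$ trivially, since this is an open condition which holds at $g^{-1}\zeta$.

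Using two values of $s$ we find $b_1\in U_0$, so $b_l\in U_0$ for all $l\in K'$. For $l\notin K'$, the $U_0$-component of $b_l$ lies between $0$ and $b_l$. It therefore belongs to $B_l\cap U_0=0$. Thus a face projection onto $U_0$ sends $x$ to $\sum_{l\in K'}b_l$. By \eqref{eq:pos}, $U_0\subset V_L(\eta)$, where $L\supset K$ is the union of the blocks indexed by $K'$. Since $\dim U_0\geq\sum_{l\in K'}\dim B_l+|K'|$, we obtain
$$e(L)\geq e(K)+|K'|.$$
As $|K'|\geq1$ we have $L\neq K$, and as $|K'|\geq|L\setminus K|$ this contradicts \eqref{eq:K}.
\end{proof}

\begin{corollary}\label{cor:trap}
Every splitting with $n$ terms and codimension $c$ has a neighborhood whose members all lie in a single section of index at least $n-c$. If its orbit closure contains a recurrent $\xi$ with $K(\xi)\neq\emptyset$, the index can be taken to be at least $n-c+1$.
\end{corollary}

\begin{proof}
Let $\xi$ be recurrent in the orbit closure, with components $J_1,\dots,J_r$. All splittings near $\xi$ lie in $U=V_K\oplus V_{J_1}\oplus\dots\oplus V_{J_r}$. The section defined by $U$ has at least $r$ factors, and at least $r+1$ if $K\neq\emptyset$. By \eqref{eq:K} and \eqref{eq:J},
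$$\codim U\leq c-|K|-\sum_l(|J_l|-1)=c-n+r.$$
An element of $G\times T$ carries a neighborhood of the given splitting into this neighborhood of $\xi$, and $T$ does not move the subspaces.
\end{proof}

\subsection{Joins of least codimension}

In this subsection $\Omega$ is irreducible, $c_0\geq1$ is the least codimension of a join, and $\J$ is the space of splittings $X=(A,B)$ of codimension $c_0$. We write $W=A\oplus B$, and markings as $x=a+b$.

\begin{lemma}\label{lem:J}
Let $(A,B)\in\J$.
\begin{enumerate}[label=(\alph*)]
\item $A=V_a$ and $B=V_b$.
\item There are unique face projections $P_A$ and $P_B$. They depend continuously and equivariantly on $(A,B)$.
\item For $w$ in $N=\ker P_A\cap\ker P_B$, both $\|w\|_{sa+b}$ and $\|w\|_{a+sb}$ tend to $0$ as $s\to\infty$.
\item $C\cap\ker P_A\subset B$ and $C\cap\ker P_B\subset A$.
\end{enumerate}
\end{lemma}

\begin{proof}
If (a) failed, Lemma \ref{lem:proj} would give a recurrent splitting whose two faces form a splitting of smaller codimension.

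To construct $P_B$, move the marking to $a+b/m$ and translate by $g_m\in G$ to obtain a limit $(\bar A,\bar B)\in\J$, marked by $\bar a+\bar b$. The maps $g_m/m$ subconverge to a positive map $h$ with $ha=0$ and $hb=\bar b$. Its image lies in $V_{\bar b}=\bar B$. For $v\in B$ we have $\|hv\|_{\bar b}=\|v\|_b$. Also, $v\geq0$ exactly when $\|sb-v\|_b\leq s$ for large $s$. Hence $h|_B:B\to\bar B$ has a positive inverse, and $P_B=(h|_B)^{-1}h$ is a face projection. The same construction gives $P_A$.

Take any face projections, so that $V=A\oplus N\oplus B$. A non-zero $w\in N$ is not in $V_b$, so $\|w\|_{sa+b}$ increases to infinity as $s$ decreases to $0$. The choices of splitting, marking in $D$, projections and unit vector $w$ form a compact set. So there is $\tau>1$ with $\|w\|_{a/\tau+b}\geq2\|w\|_{a+b}$ for all such data, and hence for all markings. Iterating, and exchanging the factors, proves (c). By (c) and \eqref{eq:pos}, any other face projection onto $B$ kills $N$, so equals $P_B$. Continuity follows from uniqueness and compactness.

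By (a) and Lemma \ref{lem:tilt}, $C\cap N=0$. Now (d) follows by compactness, exactly as in \eqref{eq:control} and \eqref{eq:support}.
\end{proof}

Say that $H<\Gamma$ is \emph{cobounded on $X$} if $W\cap C^\circ\subset\R_{>0}HD'$ for some compact $D'\subset C^\circ$. We do not require $H$ to preserve $X$.

\begin{lemma}\label{lem:scalar}
Let $X=(A,B)\in\J$ have irreducible factors. Suppose $H$ is cobounded on $X$ and preserves a face $F\neq0,V$. Then $H$ preserves $A$ and $B$, the face $F$ is $A$ or $B$, and some $z\in\Gamma$ acts on $A$ and $B$ by distinct scalars.
\end{lemma}

\begin{proof}
Let $z\in\Gamma\setminus\{1\}$ centralize $H$. Coboundedness gives $\kappa$ with $zy\leq\kappa y$ for all $y\in C\cap W$. So every extreme vector in $W$ is an eigenvector of $z$. Such vectors generate $C\cap A$ and $C\cap B$, since $A$ and $B$ are faces. By irreducibility $z$ is scalar on $A$ and on $B$. The scalars differ, since $z$ fixes no point of $\Omega$.

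By the minimality of $c_0$, the join $Y_z$ of Lemma \ref{lem:Yz} spans exactly $W$. So $C\cap A$ and $C\cap B$ are the non-zero cones $E_\lambda$, and $H$ preserves them. Finally, apply this to the elements $z_m$ of Lemma \ref{lem:cent}. The limit $a'\in\partial C$ is a non-negative combination of $a$ and $b$, hence a multiple of one of them.
\end{proof}

\begin{proposition}\label{prop:least}
If the section defined by $X\in\J$ is a union of simplices of dimension greater than $c_0$, then $X$ is isolated in $\J$.
\end{proposition}

\begin{proof}
The hypothesis is a closed condition by Lemma \ref{lem:compact}. If the proposition fails, choose a minimal non-empty closed $\Gamma$-invariant set $\LL\subset\J$ of counterexamples.

\emph{Step 1: a simplex.} Let $n\geq c_0+2$ be the largest number of vertices of a simplex contained in a member $X$ of $\LL$, and consider any such marked simplex. We claim that its vertices are extreme.

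Suppose $a_1$ is not extreme in the cone $C\cap W$. Then $a_1=u+v$, where $u$ and $v$ generate the intersection of $C$ with a plane in $V_1\cap W$. Carry out the construction \eqref{eq:gh} with $I=\{1\}$. The vectors $gu,gv,\bar a_2,\dots,\bar a_n$ lie in a member of $\LL$. Applying $h$ and the dual functionals $\bar\phi_2,\dots,\bar\phi_n$ shows that a linear combination of them lies in $C$ only if all its coefficients are non-negative. They therefore span a simplex with $n+1$ vertices, which is impossible. So each $a_i$ is extreme in $C\cap W$. It then lies in one of the faces $A$, $B$, and is extreme in $C$.

By the claim and Lemma \ref{lem:tilt}, for any such simplex and any dual functionals,
\begin{equation}\label{eq:noghost}
\text{no non-zero vector of $C\cap W$ is killed by all the $\phi_i$.}
\end{equation}
These marked simplices form a closed invariant set, so we may fix a recurrent one, $\sigma$, lying in some $X=(A,B)\in\LL$. Call an edge of $\sigma$ \emph{crossing} if it has one vertex in $A$ and one in $B$. By Lemma \ref{lem:edges} there are at most $c_0\leq n-2$ crossing edges, so they do not connect all the vertices.

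\emph{Step 2: invariant faces.} Suppose no crossing edge runs between $I$ and $I^c$. We claim that $P_{A'}$ and $P_{B'}$ preserve $V_I$ for all $X'=(A',B')\in\J$ near $X$. Put
$$Q=P_AP_{B'}P_B+P_BP_{A'}P_A,\qquad q_{rs}=\phi_r(Qa_s)\geq0.$$
The entry $q_{rs}$ vanishes when $a_r$ and $a_s$ lie in the same factor. For $t\in T$, using operator norms, put
$$q(t)=\max_{r,s}q_{rs}t_s/t_r,\qquad\delta(t)=\max\big(\|P_{A'}-P_A\|_{tx},\|P_{B'}-P_B\|_{tx}\big).$$

Consider all configurations consisting of a member of $\LL$, a marked simplex with $n$ vertices in it, dual functionals, and a member $X'$ of $\J$. If $\delta(1)\leq1/4$, then $P_{A'}a+P_{B'}b$ is a marking of $X'$ between $x/2$ and $3x/2$. So such configurations form a compact set modulo $G$. If moreover $q(1)=0$, then $Qx=0$ by \eqref{eq:noghost}. Lemma \ref{lem:J}(d) then gives $P_{A'}a\in A$ and $P_{B'}b\in B$, so $X'=X$. Hence there is $\epsilon>0$ such that no configuration has $\delta(t)=1/4$ and $q(t)\leq\epsilon$.

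The set $\mathcal R=\{t:q(t)\leq\epsilon\}$ is convex. So if $1\in\mathcal R$ and $\delta(1)\leq1/4$, then $\delta<1/4$ on all of $\mathcal R$. This is the case for $X'$ near $X$. Suppose in addition that $L$ is a set with $q_{rs}=0$ for all $r\notin L$, $s\in L$. Then $\mathcal R$ contains the weights giving the markings $a_L+a_{L^c}/m$. At these markings $P_{A'}$ and $P_{B'}$ have norm at most $5/4$. Letting $m\to\infty$, we see that they preserve $V_L$.

It thus suffices to show that $q_{rs}=0$ for $r\notin I$, $s\in I$ and $X'$ near $X$. If not, apply Lemma \ref{lem:rescale} to a sequence $X'\to X$. The weights eventually lie in $\mathcal R$. Translating by $G$, we get a limit configuration with $\delta(1)\leq1/4$, whose only non-zero entry is $q_{ij}=\epsilon$ for some $i\notin I$, $j\in I$. We keep the same notation for it. Its simplex has the same edges as $\sigma$, so $V_{ij}=\Span(a_i,a_j)$. Say $a_i\in A$ and $a_j\in B$. By the preceding paragraph $P_{B'}a_j\in V_{ij}$, and hence $P_{B'}a_j\geq\epsilon a_i$. Since $B'$ is a face, $a_i\in B'$. Thus $(P_{B'}-P_B)a_i=a_i$, contradicting $\delta(1)\leq1/4$. The claim is proved.

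As $X$ is not isolated, $q(1)\neq0$ for some $X'$ arbitrarily near $X$. There is therefore a crossing edge, since otherwise we could take $I$ to be any singleton. By Lemma \ref{lem:edges}, $A$ and $B$ are irreducible.

\emph{Step 3: an algebra.} For $X_1\in\J$, let $\A(X_1)$ be the algebra generated by the projections $P_{A'},P_{B'}$, for $X'$ in a small neighborhood of $X_1$. By dimension, it is independent of the neighborhood once this is small enough. It is equivariant, and $\A(X_2)\subset\A(X_1)$ for $X_2$ near $X_1$. By minimality $\dim\A$ is constant on $\LL$, so $\A$ is locally constant on $\LL$. It thus takes finitely many values on the members of $\LL$ meeting $D$. It follows that the normalizer of $\A=\A(X)$ in $\Gamma$ is cobounded on $X$. Let $H$ be a finite-index subgroup of this normalizer whose Zariski closure is irreducible as a variety. It is also cobounded on $X$.

By Steps 1 and 2 there is a non-empty proper set $I$ such that $\A$ preserves both $V_I$ and $V_{I^c}$. Exchanging $A$ and $B$ if necessary, $\A$ contains a map $Q_0=P_AP_{B'}P_B$ with $Q_0a_j\neq0$ for some vertex $a_j\in B$.

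Choose $h_m\in\R_{>0}H$ with $h_mx$ between fixed positive multiples of $x+ma_j$. Since $a_j$ is extreme, $h_m/m$ subconverges to $a_j\otimes\psi$, for a non-zero positive functional $\psi$. For $y\in A$, the norm $\|h_m^{-1}y\|_x$ is uniformly comparable to $\|y\|_{x+ma_j}=\|y\|_a$. So $h_m^{-1}|_A$ subconverges to an injective map, and
\begin{equation}\label{eq:rankone}
\tfrac1m\,h_m^{-1}Q_0h_m\longrightarrow v\otimes\psi\in\A,\qquad v\in C\setminus\{0\}.
\end{equation}

For $h\in H$, the map $hv\otimes\psi h^{-1}$ lies in $\A$ and does not kill $a_I+a_{I^c}$. Hence $hv\in V_I\cup V_{I^c}$. By the choice of $H$ we may assume that $Hv\subset V_I$. As $V_I\cap V_{I^c}=0$, this forces $\psi(Ha_{I^c})=0$. Let $F_1\subset V_I$ be the smallest face containing $Hv$. Let $F_2$ be the span of $\{y\in C:\psi(Hy)=0\}$, which contains $a_{I^c}$. Both are $H$-invariant faces other than $0$ and $V$.

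By Lemma \ref{lem:scalar}, each of $F_1,F_2$ is $A$ or $B$, and $H$ preserves $A$. Since $Q_0$ has image in $A$ and kills $A$, \eqref{eq:rankone} gives $v\in A$ and $\psi|_A=0$. Therefore $F_1=A=F_2$, and $a_{I^c}\in V_I$. This is a contradiction.
\end{proof}

The hypothesis of Proposition \ref{prop:least} is automatic when $c_0=1$ and $d\geq3$. Indeed, one factor, say $B$, has dimension at least two. For any marking $a+b$, the vector $a$ and a plane in $B$ through $b$ span a triangle.

\subsection{Simplices of half the dimension}

\begin{proposition}\label{prop:half}
Let $\Omega$ be irreducible, with $d=2k\geq4$. Let $\xi$ be a recurrent marked $k$-simplex with $K(\xi)=\emptyset$. Every marked simplex $\xi'$ close enough to $\xi$ satisfies $V_I(\xi')=V_I(\xi)$ for some non-empty proper set $I$.
\end{proposition}

\begin{proof}
It suffices to find $I$ with $a'_I\in V_I$. Suppose there is none, along a sequence $\xi'\to\xi$. The simplex $\xi$ has $n=k+1\geq3$ extreme vertices and codimension $n-1$. By Proposition \ref{prop:local}(c), its graph of edges is connected. Choose dual functionals $\phi'_r$ for $\xi'$. We may assume that they converge to dual functionals $\phi_r$ for $\xi$.

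Take an edge $ij$ of a spanning tree. Removing it divides the tree into sets $I\ni i$ and $I^c\ni j$. Put $A=V_I$ and $B=V_{I^c}$. By \eqref{eq:conn}, $A\oplus B$ has codimension at most $1$, and exactly $1$ since $\Omega$ is irreducible. So $c_0=1$. By Lemma \ref{lem:edges}, $A$ and $B$ are irreducible and $ij$ is the only edge between them. In particular the graph is a tree.

By Proposition \ref{prop:least} and Lemma \ref{lem:compact}, only finitely many members of $\J$ meet $D$. So the stabilizer of $(A,B)$ is cobounded on it, and Lemma \ref{lem:scalar} applies. Squaring, rescaling and possibly inverting, we get $z\in G$ which acts by $1$ on $A$, by $\theta>1$ on $B$, and by $\nu>0$ on the line $N=\R w$. Lemma \ref{lem:J}(c) gives $1<\nu<\theta$.

Write $a'_s=P_Aa'_s+\lambda_sw+P_Ba'_s$ and $\mu_r=\phi'_r(w)$. Then $\lambda_s\to0$ and $\mu_r$ is bounded. For $r\neq s$ put $\alpha=\phi'_r(P_Aa'_s)\geq0$ and $\beta=\phi'_r(P_Ba'_s)\geq0$. Since $\phi'_r(a'_s)=0$, we have $\mu_r\lambda_s=-(\alpha+\beta)$. The inequalities $\phi'_r(z^{\pm1}a'_s)\geq0$ read
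$$(\theta-\nu)\beta\geq(\nu-1)\alpha,\qquad(1-\nu^{-1})\alpha\geq(\nu^{-1}-\theta^{-1})\beta.$$
Hence, with constants independent of $\xi'$,
\begin{equation}\label{eq:comp}
\phi'_r(P_Aa'_s)\asymp|\mu_r\lambda_s|\asymp\phi'_r(P_Ba'_s)\qquad(r\neq s).
\end{equation}

By Proposition \ref{prop:local}(a), $\sum_{l\in I}\phi_l$ is strictly positive on $(C\cap A)\setminus\{0\}$. So eventually $\|y\|_x\lesssim\sum_{l\in I}\phi'_l(y)$ for $y\in C\cap A$. Eventually also $a_I\leq2P_Aa'_I$. With \eqref{eq:comp}, these give for $r,s\notin I$
\begin{equation}\label{eq:est}
\|P_Aa'_s\|_x\lesssim|\lambda_s|\sum_{l\in I}|\mu_l|,\qquad\phi'_r(a_I)\lesssim|\mu_r|\sum_{l\in I}|\lambda_l|.
\end{equation}
The product of the two left sides is at least $\phi'_r(P_Aa'_s)$. Since $\lambda_l\to0$, comparison with \eqref{eq:comp} shows that eventually $\mu_r\lambda_s=0$ for distinct $r,s\notin I$. The same holds for distinct $r,s\in I$, by symmetry.

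By assumption, and by Proposition \ref{prop:local}(b) applied to $I^c$, we have eventually
\begin{equation}\label{eq:moves}
P_ia'_j\neq0,\qquad\text{for any fixed face projection $P_i$.}
\end{equation}
So $a'_j\notin B$, and $P_Aa'_j\neq0$ by Lemma \ref{lem:J}(d). By \eqref{eq:est}, $\lambda_j\neq0$ and $\mu_l\neq0$ for some $l\in I$. Symmetrically, $\lambda_i\neq0$ and $\mu_{l'}\neq0$ for some $l'\notin I$. The vanishing just proved forces $l=i$ and $l'=j$, and then $\lambda_r=\mu_r=0$ for all $r\neq i,j$. By \eqref{eq:comp}, and by \eqref{eq:est} with the two sides exchanged,
\begin{equation}\label{eq:side}
\phi'_jP_A\neq0,\qquad\text{and}\qquad P_Aa'_r=a'_r,\quad\phi'_rP_A=\phi'_r\quad\text{for }r\in I\setminus\{i\}.
\end{equation}
These conclusions hold for every edge, in both directions.

Now choose a vertex $i$ with two distinct neighbors $j$ and $l$. For each neighbor $r$ of $i$, let $\Pi_r$ be the face projection onto the side of the edge $ir$ which contains $i$. Let $P$ be the product of all the $\Pi_r$, with $\Pi_j$ on the right. It is positive, fixes $a_i$ and kills the other vertices. So it is a face projection $a_i\otimes\phi$. By \eqref{eq:side},
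$$0\neq\phi'_j\Pi_j=\phi'_jP=\phi'_j(a_i)\,\phi,\qquad\phi'_j\Pi_ja'_l=\phi'_j(a'_l)=0.$$
Thus $Pa'_l=0$. This contradicts \eqref{eq:moves} for the edge $il$.
\end{proof}

\section{Periodic joins in divisible convex domains}

\subsection{Main results}

\begin{theorem}\label{thm:main}
For each $\iota\geq2$, the family $\Y_\iota$ of maximal sections of index at least $\iota$ is discrete, and consists of finitely many orbits of periodic joins. If $k>d/2$, every $k$-simplex lies in a member of $\Y_{2k+1-d}$.
\end{theorem}

\begin{proof}
Suppose distinct members $Y_m$ all meet a compact set. By Lemma \ref{lem:compact}, we may assume that they are given by convergent splittings with $n$ terms and codimension $c$, where $n-c\geq\iota$. By Corollary \ref{cor:trap}, all but finitely many lie in one section of index at least $\iota$. By maximality they equal it, a contradiction. So the invariant family $\Y_\iota$ is discrete.

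A $k$-simplex has index $(k+1)-(d-k)=2k+1-d$, which is at least $2$ when $k>d/2$. By dimension, it lies in a maximal section of at least this index.
\end{proof}

For example, let $\Omega$ be irreducible and $d\geq5$. Then each $(d-2)$-simplex either is itself a member of $\Y_{d-3}$, or lies in a member which has codimension $1$ and at least $d-2$ factors. The latter is a $(d-1)$-simplex, or the join of a $(d-4)$-simplex with a two-dimensional domain.

\begin{theorem}\label{thm:least}
Let $\Omega$ be irreducible. The joins of the least codimension $c_0$ which are unions of simplices of dimension greater than $c_0$ form a discrete family. If $d\geq3$, the codimension-$1$ joins are periodic and fall into finitely many orbits.
\end{theorem}

\begin{proof}
The corresponding members of $\J$ which meet a given compact set form a compact set. Each is isolated by Proposition \ref{prop:least}, so there are finitely many. The second assertion follows from the remark after that proposition.
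\end{proof}

\begin{theorem}\label{thm:half}
Let $\Omega$ be irreducible and $d=2k\geq4$. There are a discrete $\Gamma$-invariant family of joins and a number $R$ such that every $k$-simplex lies in the $R$-neighborhood of a union of at most $R$ members, and every periodic $k$-simplex lies in a single member.
\end{theorem}

\begin{proof}
Take a marked $k$-simplex, and a recurrent $\xi$ in its orbit closure. If $K(\xi)\neq\emptyset$, then by Corollary \ref{cor:trap} the simplex and its neighbors lie in a member of $\Y_2$. If $K(\xi)=\emptyset$, then by Proposition \ref{prop:half} each of them shares a face with a fixed translate of $\xi$. By compactness there is a finite set $\mathscr F$ of faces other than $0$ and $V$ with this property: a $k$-simplex whose cone meets $D$ either lies in a member of $\Y_2$, or has one of its faces $V_I$ in $\mathscr F$.

For $F\in\mathscr F$, let $H_F<\Gamma$ be its stabilizer. By Lemma \ref{lem:cent} some $z_F\neq1$ centralizes $H_F$. The periodic join $Y_F=Y_{z_F}$ of Lemma \ref{lem:Yz} is $H_F$-invariant. Our family is the union of $\Y_2$ and the orbits of the $Y_F$. Choose $R\geq2^{k+1}|\mathscr F|+1$ so that the image $[D]$ of $D$ in $\Omega$ lies within Hilbert distance $R$ of each $Y_F$.

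Let $S$ be a $k$-simplex lying in no member of $\Y_2$, and let $p\in S$. Choose $\gamma$ with $p\in\gamma[D]$. Then $V_I(S)=\gamma F$ for some $I$ and some $F\in\mathscr F$, and $p$ is within $R$ of $\gamma Y_F$. The pair $(I,F)$ determines the coset $\gamma H_F$, and hence $\gamma Y_F$. So at most $R$ members are needed.

Suppose that $S$ is also periodic. Its vertices are extreme, since otherwise Lemma \ref{lem:proj}(a) and Corollary \ref{cor:trap} would place it in a member of $\Y_2$. The subgroup of $\Gamma$ fixing its vertices acts cocompactly on $S$ and preserves $\gamma F$, so it commutes with $z=\gamma z_F\gamma^{-1}$. Hence $zy\leq\kappa y$ on the cone over $S$, for some $\kappa$. The vertices are therefore eigenvectors of $z$, and $S\subset Y_z=\gamma Y_F$.
\end{proof}

\subsection{Sharpness}\label{sub:sharp}

Let $(2d-1)/3\leq k\leq d$, and let $\Omega$ be the join of $d-k$ round discs and $3k+1-2d$ points. It is divisible, has exactly $2k+1-d$ factors, and is a union of $k$-simplices. A discrete family of sections containing all these simplices must include $\Omega$. So the number $2k+1-d$ in Theorem \ref{thm:main} cannot be increased.

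Next let $c\geq1$, and let $\Omega$ be the projectivized cone of positive definite real symmetric matrices of size $c+1$. It is irreducible, and it is divisible because $\mathrm{SL}(c+1,\R)$ has cocompact lattices \cite{Borel}. Its faces consist of the symmetric matrices with image in a given subspace. By Lemma \ref{lem:J}(a), a join of least codimension therefore consists, in some basis, of block diagonal matrices. Blocks of sizes $p$ and $c+1-p$ give codimension $p(c+1-p)$, so $c_0=c$. The joins with $p=1$ are unions of $c$-simplices, and they move in a continuous family. So Theorem \ref{thm:least} fails, for every $c_0$, if simplices of dimension $c_0$ are allowed.

\section{Further questions}\label{sec:questions}

Some relation between $k$ and $d$ is needed in Theorem \ref{thm:main}. The last example, with $c=k$, has dimension $d=k(k+3)/2$ and is a union of $k$-simplices, so no discrete family of joins contains them. For $k=1$ this is the borderline case $d=2k$.

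The natural question in general allows symmetric sections of higher rank as well as joins. Is there always a discrete invariant family of such sections, with every simplex of dimension at least two lying within bounded distance of finitely many members? We have answered this only for simplices of dimension at least $d/2$. Below that, the graph of edges can be connected and contain a cycle, and need not yield any codimension-$1$ join. We also do not know whether every simplex in Theorem \ref{thm:half} can be placed in a single member.

\end{document}
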